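\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}

\title[Cubic NLS on $\R\times\T^2$]{Global well-posedness for the cubic NLS on $\R\times\T^2$ in $H^s$, $s>\frac58$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing cubic Schr\"odinger equation
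\[
i\partial_tu+\Delta u=\abs{u}^2u
\]
on the waveguide $\R\times\T^2$. We prove that it is globally well-posed in $H^s$ for every $s>\frac58$, for data of any size. The previously known range was $s>\frac56$, and the scaling exponent is $\frac12$. The proof combines the $I$-method with a bilinear estimate in which one factor is a free wave and the other is the nonlinear solution. This estimate holds on time intervals during which the free wave travels around the torus many times.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
Let $\M=\R\times\T^2$, where $\T=\R/2\pi\Z$. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
i\partial_tu+\Delta u=F(u):=\abs{u}^2u,\\
u(0)=u_0\in H^s(\M).
\end{cases}
\end{equation}
The equation disperses in one direction only. It is a standard model for the transfer of energy between scales: Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} constructed solutions whose high Sobolev norms are unbounded. Our aim is to rule out blow-up for large data of infinite energy.

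We call \eqref{NLS} \emph{locally well-posed} in $H^s$ if every ball of data has a time $T>0$ such that a unique solution exists in $C([-T,T];H^s)\cap L^2([-T,T];L^\infty)$ and depends continuously on the data. It is \emph{globally well-posed} if every $T$ is allowed. The Euclidean scaling $u\mapsto\lambda u(\lambda^2t,\lambda z)$ preserves the $\dot H^{1/2}$ norm, and local well-posedness holds for all $s>\frac12$ (see Lemma \ref{lem:lwp}). Smooth solutions conserve
\[
\int_\M\abs{u}^2\qquad\text{and}\qquad\int_\M\abs{\nabla u}^2+\frac12\abs{u}^4,
\]
so the problem is globally well-posed for $s\ge1$. One expects the same for all $s>\frac12$.

On $\R^3$, Bourgain \cite{Bou98} was the first to go below the energy space, with $s>\frac{11}{13}$. The $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao gave $s>\frac56$ and then $s>\frac45$ \cite{CKSTT02,CKSTT04}. Dodson \cite{Dod13} reached $s>\frac57$ and Su \cite{Su12} reached $s>\frac{49}{74}$. Su and Zhao \cite{SZ} recently obtained the full range $s>\frac12$; see \cite{Wang} for higher powers on $\R^2$. These last results use the fact that a high frequency wave crosses the low frequency part of the solution only once.

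On $\M$, a wave of frequency $N$ can return to the same place $N$ times in unit time. The best result we know of is due to Zhao and Zheng \cite{ZZ}, who proved global well-posedness on three-dimensional product spaces for $s>\frac56$. For two-dimensional waveguides and for some compact three-manifolds, see \cite{DFYZZ,CSZ}. We prove the following.

\begin{theorem}\label{thm:main}
The problem \eqref{NLS} is globally well-posed in $H^s(\R\times\T^2)$ for every $s>\frac58$. If $\frac58<s<1$ and $\norm{u_0}_{H^s}\le R$, then
\[
\norm{u(t)}_{H^s}\le C(s,R)(1+\abs t)^{\frac{80(1-s)}{8s-5}}\qquad\text{for all }t\in\R.
\]
\end{theorem}

The theorem does not reach the expected threshold: we leave the range $\frac12<s\le\frac58$ open. We have not optimized the growth exponent.

Let $E=N^{2-2s}$ be the size of the energy below frequency $N$. The local theory in $H^1$ then applies on intervals of length $E^{-2}$. Our first ingredient shows that the high frequencies behave linearly on much longer intervals, of which only about $E^{1/2}$ are needed to cover $[0,1]$. It is a smoothing estimate in the sense of Kato \cite{Kato}, with weight $\abs u$ (Proposition \ref{prop:bilinear}). The idea of bounding such products by the energy, and of closing the bound by induction on frequency, is due to Su and Zhao \cite{SZ}. They use a local conservation law for the energy. We use instead the time regularity of $\abs{u_\lambda}^2$, the oscillation in time of the periodized Schr\"odinger kernel, and the interaction Morawetz inequality in the Euclidean direction \cite{PV,CGT,TV}.

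The second ingredient limits how often the high frequencies can focus. We split space-time according to the size of the solution, in the spirit of Bourgain's large value estimates \cite{Bou93}. The largest values are controlled by applying the dispersive estimate to the nonlinearity across many of the above intervals at once (Proposition \ref{prop:quartic}). Finally, we add a correction term to the modified energy, as in \cite{CKSTT03,CKSTT08}.

Section \ref{sec:2} fixes notation and function spaces. Section \ref{sec:3} contains the linear and bilinear Strichartz estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:4}.

\section{Preliminaries and Notation}\label{sec:2}
Points of $\M$ are $z=(x,y)$ and frequencies are $\zeta=(\xi,\eta)\in\R\times\Z^2$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. We write $S(t)=e^{it\Delta}$, $\langle\cdot\rangle=(1+\abs\cdot^2)^{1/2}$ and $\norm\cdot_p=\norm\cdot_{L^p(\M)}$. The space $L^p(I)$ is $L^p(I\times\M)$, and in $L^qL^r$ the time exponent comes first. We denote by $f^z$ the translate of $f$ by a time-independent vector $z$.

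Fix a smooth radial function $0\le\varphi\le1$ on $\R^3$, equal to $1$ for $\abs\zeta\le1$ and to $0$ for $\abs\zeta\ge2$. Let $f_{\le\lambda}=P_{\le\lambda}f$ be given by the multiplier $\varphi(\zeta/\lambda)$, and let $f_{>\lambda}=P_{>\lambda}f=f-f_{\le\lambda}$. The dyadic pieces are $f_1=f_{\le1}$ and $f_\lambda=P_\lambda f=f_{\le\lambda}-f_{\le\lambda/2}$ for $\lambda=2,4,\dots$

We write $\OO(f^1,\dots,f^n)$ for a finite sum of expressions
\[
\int\prod_{j=1}^n\tilde f^j(z+z_j)\,d\mu(z_1,\dots,z_n),
\]
where $\tilde f^j$ is $f^j$ or its conjugate and $\mu$ is a time-independent measure of total variation $O(1)$. The projections above are convolutions with such measures. By Minkowski's inequality, a product estimate that is uniform under translations of the factors passes to $\OO$-expressions. We use this without further comment.

\subsection{The modified energy}
Fix a smooth nondecreasing function $\alpha$ with $\alpha(r)=r$ for $r\le1$ and $\alpha$ constant for $r\ge4$. For dyadic $N$ put $a_N(\zeta)=N^2\alpha(\abs\zeta^2/N^2)$, which is comparable to $\min(\abs\zeta,N)^2$. The first modified energy is
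\[
\E^1_N(u)=\langle a_N(D)u,u\rangle_{L^2}+\tfrac12\norm{u_{\le N/100}}_4^4 .
\]
Fix $\frac58<s<1$ and $A\ge1$. A \emph{smooth solution} is one that belongs to $C_tH^k$ for every $k$.

\begin{definition}
Let $0<T\le1$. A smooth solution $u$ of \eqref{NLS} is \emph{$N$-controlled} on $[0,T]$ if $\norm{u}_2^2\le A$ and $\E_\nu^1(u(t))\le A\nu^{2-2s}$ for all $t\in[0,T]$ and all dyadic $\nu\ge N$.
\end{definition}

Except in Lemma \ref{lem:lwp} and in the final proof of Theorem \ref{thm:main}, $u$ is an $N$-controlled solution, $N$ is large in terms of $s$ and $A$, and time intervals are contained in $[0,T]$. Implicit constants may depend on $s$ and $A$. We write $X\lessapprox Y$ if $X\le C_\epsilon N^\epsilon Y$ for every $\epsilon>0$. Set
\begin{equation}\label{eq:parameters}
E=N^{2-2s},\qquad\theta=\frac EN,\qquad\gamma=\frac{8s-5}{40},\qquad\kappa=N^{-\gamma},\qquad\text{so that}\quad E=\kappa^{10}N^{3/4}.
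\end{equation}
Put $d_\lambda=E^{1/2}/\lambda$ for $\lambda\le N$ and $d_\lambda=\lambda^{-s}$ for $\lambda\ge N$. The definition and Bernstein's inequality give, at each time,
\begin{equation}\label{eq:fixedtime}
\begin{gathered}
\norm{u_{\le N}}_{H^1}^2+\norm{u_{\le N}}_4^4\lesssim E,\qquad\norm{u_{>\lambda}}_2\lesssim d_\lambda,\\
\norm{u_{\le\lambda}}_\infty\lesssim(\lambda E)^{1/2}\quad(1\le\lambda\lesssim N),\qquad\norm{u_{>\lambda}}_3\lesssim\theta^{1/2}\quad(\lambda\gtrsim N).
\end{gathered}
\end{equation}

\subsection{Function spaces}
We use the quadratic variation norm of \cite{KT,HHK}. For a continuous function $f:I\to L^2$ let
\[
\norm f_{V(I)}=\sup_{t\in I}\norm{f(t)}_2+\sup_{t_0<\dots<t_n}\Big(\sum_j\norm{S(-t_{j+1})f(t_{j+1})-S(-t_j)f(t_j)}_2^2\Big)^{1/2}.
\]
A \emph{step solution} is a finite sum $g=\sum_j\mathbf 1_{I_j}(t)S(t)g_j$ over disjoint intervals. The $g_j$ are its steps, and $g$ is an \emph{atom} if $\sum_j\norm{g_j}_2^2\le1$. We recall three standard facts.

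\begin{lemma}\label{lem:V}
Let $\abs I\le1$.
\begin{itemize}
\item[(a)] If $i\partial_tf+\Delta f=G\in L^1L^2$ and $t_0\in I$, then
\[
\norm f_{V(I)}\lesssim\norm{f(t_0)}_2+\sup_{g\text{ atom}}\Big|\int_I\int_\M G\bar g\Big|.
\]
\item[(b)] If $\norm f_{V(I)}\le1$ and $f$ has spectrum in a set $\Sigma$, then $f=\sum_{k\ge0}f^k$, where $f^k$ is a step solution with spectrum in $\Sigma$ and with $O(4^k)$ steps of norm $O(2^{-k})$.
\item[(c)] Suppose that $\abs W\le B$ and that $\norm{WS(t)g}_{L^2(I)}\le b\norm g_2$ for all $g$ with spectrum in $\Sigma$. Then $\norm{Wf}_{L^2(I)}\lesssim b\log(2+B/b)\norm f_{V(I)}$ for all $f$ with spectrum in $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Duhamel's formula and $\ell^2L^2$ duality. For (b), stop each time $S(-t)f(t)$ has moved by $2^{-k}$. This happens at most $4^k$ times and defines a step solution within $2^{-k}$ of $f$. Take differences of consecutive approximations. For (c), note that $\norm{Wf^k}_{L^2(I)}\lesssim\min(b,2^{-k}B)$.
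\end{proof}

\section{Strichartz Estimates}\label{sec:3}
\subsection{Linear estimates}
The decoupling theorem \cite{BD} gives
\[
\norm{S(t)P_{\le\lambda}g}_{L^{10/3}([0,1])}\lesssim_\epsilon\lambda^\epsilon\norm g_2;
\]
see \cite{Barron} for the semiperiodic setting. Interpolating with $L^\infty L^2$ and using Lemma \ref{lem:V}(b), we get for $\abs I\le1$
\begin{equation}\label{eq:strichartz}
\norm{f_\lambda}_{L^{10/3}(I)}+\norm{f_\lambda}_{L^4L^3(I)}\lesssim_\epsilon\lambda^\epsilon\norm{f_\lambda}_{V(I)}.
\end{equation}

Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[-4,4]$. Given a dyadic $\lambda$ and $\zeta_0=(\xi_0,\eta_0)\in\R\times\Z^2$, let $\Pi$ be the multiplier $\prod_{i=1}^3\psi((\zeta^i-\zeta_0^i)/\lambda)$, and let $K(t,z)$ be the kernel of $S(t)\Pi^2$. Put
\[
D(t)=\sup_{r\in\R}\Big|\sum_{n\in\Z}\psi(n/\lambda)^2e^{i(nr-n^2t)}\Big|.
\]
The kernel is a product of one-dimensional kernels. Galilean invariance and stationary phase in $\xi$ give
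\begin{equation}\label{eq:pointwise}
\abs{K(t,z)}\lesssim\min(\lambda,\abs t^{-1/2})\Big\langle\frac{x-2\xi_0t}{\lambda\abs t+\lambda^{-1}}\Big\rangle^{-10}D(t)^2.
\end{equation}

\begin{lemma}\label{lem:weyl}
For $\lambda^{-2}\le\tau\lesssim1$ we have
\begin{equation}\label{eq:weyl}
\int_{\abs t\sim\tau}D(t)^4\,dt\lesssim_\epsilon\lambda^\epsilon\tau(\lambda+\tau^{-1})^2.
\end{equation}
Consequently,
\begin{gather}
\int_{\abs t\le1}\norm{K(t)}_\infty\,dt\lesssim_\epsilon\lambda^{1+\epsilon},\label{eq:KL1}\\
\Big(\int_{1/N\le\abs t\le1}\norm{K(t)}_\infty^2\,dt\Big)^{1/2}\lesssim_\epsilon\lambda^{1+\epsilon}\qquad\text{if }\lambda\gtrsim N.\label{eq:KL2}
\end{gather}
\end{lemma}
\begin{proof}
Assume $\lambda\ge2$. By Dirichlet's theorem, $t/2\pi=a/q+\beta$ with $(a,q)=1$, $q\le\lambda$ and $\abs\beta\le1/(q\lambda)$. Weyl's inequality in the form of \cite[Lemma 3.18]{Bou93} states that
\[
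D(t)\lesssim\lambda q^{-1/2}(1+\lambda\abs\beta^{1/2})^{-1}.
\]
The arc with $a=0$ contributes $O(\tau^{-1})$ to \eqref{eq:weyl}. Every other arc contributes $O(\lambda^2q^{-2})$, and for each $q$ only $O(q\tau)$ of them meet $\{\abs t\sim\tau\}$. This proves \eqref{eq:weyl}. The remaining bounds follow from \eqref{eq:pointwise}, Cauchy--Schwarz and dyadic summation, with $\abs K\lesssim\lambda^3$ for $\abs t\le\lambda^{-2}$.
\end{proof}

By \eqref{eq:KL1} and the $TT^*$ argument,
\begin{equation}\label{eq:L2Linfty}
\norm{S(t)\Pi g}_{L^2L^\infty([0,1])}\lesssim_\epsilon\lambda^{\frac12+\epsilon}\norm g_2.
\end{equation}
This gives the local theory, by the argument of \cite{BGT}.

\begin{lemma}\label{lem:lwp}
Let $\sigma>\frac12$. Then \eqref{NLS} is locally well-posed in $H^\sigma$ for a time $\gtrsim(1+\norm{u_0}_{H^\sigma})^{-C(\sigma)}$, during which $\norm u_{L^\infty H^\sigma}+\norm u_{L^2L^\infty}\lesssim\norm{u_0}_{H^\sigma}$. Higher regularity persists on the same interval.
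\end{lemma}
\begin{proof}
Interpolating \eqref{eq:L2Linfty} with Bernstein's inequality gives $\norm{S(t)g}_{L^qL^\infty}\lesssim\norm g_{H^\sigma}$ for some $q>2$. Since $\norm{F(u)}_{H^\sigma}\lesssim\norm u_\infty^2\norm u_{H^\sigma}$, with a similar bound for differences, the Duhamel map is a contraction on a ball of $L^\infty H^\sigma\cap L^qL^\infty$. Uniqueness and persistence of regularity follow from Gronwall's inequality.
\end{proof}

The next lemma uses the oscillation of $K$ in time. A \emph{window of length $\delta$ at $t_0$} is a smooth function $\chi$ supported in an interval $\abs{t-t_0}\lesssim\delta$, with $\abs{\chi^{(k)}}\lesssim\delta^{-k}$. Define
\[
b_\chi(z)=\sup_{\sigma\in\R}\Big|\int\chi(t)K(t,z)e^{i\sigma t}\,dt\Big|.
\]
By Plancherel's theorem in $t$, the space-time convolution with $\chi K$ satisfies
\begin{equation}\label{eq:plancherel}
\abs{\langle(\chi K)*f,g\rangle}\le\iint b_\chi(z-z')\norm{f(\cdot,z')}_{L^2_t}\norm{g(\cdot,z)}_{L^2_t}\,dz\,dz'.
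\end{equation}

\begin{lemma}\label{lem:window}
Fix $\epsilon_0>0$. Let $v=\abs{\zeta_0}$, and suppose that $\lambda\le N$ and $\lambda\lesssim N^{-\epsilon_0}v$. Let $\chi$ be a window of length $\delta\lesssim1/v$ at $t_0$.
\begin{itemize}
\item[(a)] If $\chi$ is supported in $\abs t\lesssim\lambda^{-2}$, then $b_\chi(z)\lesssim\lambda^2v^{-1}\langle x-2\xi_0t_0\rangle^{-2}$.
\item[(b)] If $\chi$ is supported in an interval on which $\abs t\sim\tau$, where $\lambda^{-2}\le\tau\lesssim\lambda^{-1}$, then $b_\chi(z)\lesssim(v\tau)^{-1}\langle x-2\xi_0t_0\rangle^{-2}$.
\item[(c)] If $\chi$ is supported in an interval on which $\abs t\sim\tau$, where $\lambda^{-1}\le\tau\lesssim1$, and if $\delta\sim1/v$ and $\abs{\xi_0}\le v/2$, then $b_\chi(z)\lesssim\lambda/v$.
\end{itemize}
\end{lemma}
\begin{proof}
By Poisson summation, $K(t,z)=\sum_{j\in\Z^2}\mathcal K(t,z_j)$, where $z_j=z+2\pi(0,j)$ and $\mathcal K$ is the corresponding kernel on $\R^3$. The point $2\zeta_0t$ moves by $O(1)$ on $\supp\chi$.

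For $\abs t\lesssim\lambda^{-2}$ we have $\abs{\mathcal K(t,z)}\lesssim\lambda^3\langle\lambda(z-2\zeta_0t)\rangle^{-12}$. The integral of the $j$-th term over $\supp\chi$ is thus $O(\lambda^2v^{-1}\langle z_j-2\zeta_0t_0\rangle^{-10})$. Summing in $j$ proves (a).

For $\abs t\sim\tau\ge\lambda^{-2}$, completing the square gives
\[
\mathcal K(t,z_j)=\abs t^{-3/2}e^{i\abs{z_j}^2/4t}B(t,q_j(t)),\qquad q_j(t)=\frac1\lambda\Big(\frac{z_j}{2t}-\zeta_0\Big).
\]
Here $B(t,\cdot)$ is, up to a constant, the free evolution of a fixed Schwartz function for the bounded time $-1/(4\lambda^2t)$. So $(t\partial_t)^kB$ is a bounded family of Schwartz functions for each $k$. Put $\Phi_j(t)=\sigma t+\abs{z_j}^2/4t$ and
\[
\omega_j=\Big\langle\frac{z_j-2\zeta_0t_0}{1+\lambda\tau}\Big\rangle^{-10},\qquad\text{so that}\quad\langle q_j(t)\rangle^{-10}\lesssim\omega_j\ \text{ on }\supp\chi.
\]

Call $j$ \emph{principal} if $\abs{z_j-2\zeta_0t}\le v\abs t/2$ for some $t\in\supp\chi$. If $j$ is not principal, then $\abs{q_j}\gtrsim v/\lambda\gtrsim N^{\epsilon_0}$ on $\supp\chi$. Its contribution is then $O(N^{-100}v^{-1}\tau^{-3/2}\omega_j)$, and the sum of these terms is acceptable in both (b) and (c).

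If $j$ is principal, then $\abs{z_j}\sim v\tau$, so $\abs{\Phi_j''}\sim v^2/\tau$. The point $q_j(t)$ moves monotonically along a straight line. Hence the amplitude $\chi\abs t^{-3/2}B(t,q_j(t))$ has supremum and total variation $O(\tau^{-3/2}\omega_j)$. By van der Corput's lemma, $j$ contributes
\begin{equation}\label{eq:oneimage}
O\big((v\tau)^{-1}\omega_j\big).
\end{equation}
When $\lambda\tau\lesssim1$, summing in $j$ proves (b).

In case (c), one coordinate of $\eta_0$, say the first, has modulus at least $v/2$. For principal $j=(j_1,j_2)$, the corresponding coordinate of $z_j$ has a fixed sign and size $\sim v\tau$. Fix $j_2$. As $j_1$ varies, the numbers $\Phi_j'(t_0)=\sigma-\abs{z_j}^2/4t_0^2$ are therefore separated by $\gtrsim v/\tau$. Each $\Phi'_j$ varies by $O(v/\tau)$ on $\supp\chi$. List the $j_1$ in increasing order of $\abs{\Phi_j'(t_0)}$, and use \eqref{eq:oneimage} for the first $O(1)$ of them. For each later index, say the $k$-th, we have on $\supp\chi$
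\[
\abs{\Phi_j'}\gtrsim kv/\tau,\qquad\abs{\Phi_j''}\lesssim v^2/\tau,\qquad\abs{\Phi_j'''}\lesssim v^3/\tau.
\]
Since $\lambda\tau\ge1$, each derivative of the amplitude costs $O(v)$. Two integrations by parts bound this term by $\tau^{-3/2}v^{-1}(\tau/k)^2\omega_j\lesssim k^{-2}(v\tau)^{-1}\omega_j$. Finally $\sum_{j_2}\sup_{j_1}\omega_j\lesssim\lambda\tau$, which proves (c).
\end{proof}

\subsection{Bilinear estimates}
Let $\lambda_0$ be the dyadic number in $[E^{1/2},2E^{1/2})$. Put $u^{(\lambda_0)}=u_{\le\lambda_0}$, and $u^{(\lambda)}=u_\lambda$ for dyadic $\lambda>\lambda_0$. Define
\[
M_\lambda=\frac E{\lambda^2},\qquad\rho(t,x)=\int_{\T^2}\abs u^2\,dy,\qquad\mathcal V(I)=\int_I\int_{\{\rho(t,x)>\kappa\}}\abs u^4\,dz\,dt.
\]

\begin{lemma}\label{lem:density}
We have $\mathcal V([0,T])\lesssim\kappa^{-1}E^{1/2}$. Moreover, let $\lambda_0\le\lambda\le N/2$ and $\varrho=\abs{u^{(\lambda)}}^2$. Then
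\begin{equation}\label{eq:timereg}
\norm{\varrho(t)}_1\lesssim M_\lambda,\qquad\norm{\partial_t\varrho(t)}_1\lesssim E,
\end{equation}
and for all $c\in\R$, $d>0$ and $\xi_0\neq0$,
\begin{equation}\label{eq:slab}
\int_I\int_\M\Big\langle\frac{x-c-2\xi_0t}{d}\Big\rangle^{-10}\varrho\,dz\,dt\lesssim\frac{d+\abs IE^{1/2}}{\abs{\xi_0}}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound in \eqref{eq:timereg} follows from \eqref{eq:fixedtime} and the mass bound. For the second, the equation and $\abs{F(u)}\lesssim\abs{u_{\le N}}^3+\abs{u_{>N}}^3$ give
\[
\norm{\partial_t\varrho}_1\lesssim\lambda^2M_\lambda+\norm{u^{(\lambda)}}_4\norm{u_{\le N}}_4^3+\norm{u^{(\lambda)}}_\infty\norm{u_{>N}}_3^3\lesssim E.
\]

Let $p(t,x)=2\im\int\bar u\,\partial_xu\,dy$. For dyadic $\mu,\mu'$ and any $c$,
\[
\Big|\int_{x>c}\overline{u_\mu}\,\partial_xu_{\mu'}\,dz\Big|\lesssim(\mu\mu')^{1/2}\norm{u_\mu}_2\norm{u_{\mu'}}_2.
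\]
This is clear if $\mu'\le\mu$. Otherwise integrate by parts and use $\norm{u_\mu}_{L^\infty_xL^2_y}\lesssim\mu^{1/2}\norm{u_\mu}_2$ for the boundary term. By \eqref{eq:fixedtime}, $\sum_\mu\mu^{1/2}\norm{u_\mu}_2\lesssim E^{1/4}$. Hence
\begin{equation}\label{eq:momentum}
\sup_c\Big|\int_c^\infty p\,dx\Big|\lesssim E^{1/2}.
\end{equation}

The local conservation laws, integrated in $y$, read
\[
\partial_t\rho+\partial_xp=0,\qquad\partial_tp+\partial_x\Big(\int\big(4\abs{\partial_xu}^2+\abs u^4\big)dy-\partial_x^2\rho\Big)=0.
\]
Since $p^2\le4\rho\int\abs{\partial_xu}^2dy$, they give the interaction Morawetz inequality
\[
\frac d{dt}\iint_{x>x'}p(x)\rho(x')\,dx\,dx'\ge\int_\M\rho\abs u^4\,dz.
\]
With \eqref{eq:momentum}, this proves the bound on $\mathcal V$.

Next, test the first conservation law against $\Xi(x-c-2\xi_0t)$, where $\Xi'=\mathbf 1_{[-d,d]}$ and $\abs\Xi\le d$. By \eqref{eq:momentum},
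\[
\abs{\xi_0}\int_I\int_{\abs{x-c-2\xi_0t}\le d}\rho\,dx\,dt\lesssim d+\abs IE^{1/2}
\]
uniformly in $c$. This implies \eqref{eq:slab}, because $\varrho\le k*\abs u^2$ for a kernel $k\ge0$ with $\norm k_1\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:level}
Fix $\epsilon_0>0$. Let $\lambda_0\le\lambda\le N/2$ and $\lambda\lesssim N^{-\epsilon_0}\nu$. Let $g$ have spectrum in $\{\abs\zeta\ge\nu\}$, with $\norm g_2=1$, and put $X=\norm{u^{(\lambda)}S(t)g}_{L^2(I)}^2$.
\begin{itemize}
\item[(a)] We have $X\lessapprox E/\nu+\min(M_\lambda,E\abs I)+Y$. Here $Y=0$ if $\lambda\abs I\le1$, and otherwise
\[
Y=\min\Big\{\frac{E\abs I^{1/2}}\lambda,\ \ E^{1/2}\abs I+\frac{\lambda E\abs I}\nu+\Big(\frac{\lambda E\abs I}\nu\Big)^{1/2}\Big\}.
\]
\item[(b)] If $\lambda^2\le\nu$ and $\lambda\abs I\le1$, then $X\lessapprox E/\nu+\kappa+\mathcal V(I)^{1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Split the spectrum of $g$ into cubes of side $\lambda$. The products of the pieces with $u^{(\lambda)}$ are almost orthogonal in $L^2(\M)$. So we may assume that $g=\Pi g$, with $v=\abs{\zeta_0}\ge\nu$. Let $\varrho=\mathbf 1_I\abs{u^{(\lambda)}}^2$. By the $TT^*$ argument, $X$ is at most the norm of $f\mapsto\varrho^{1/2}K*(\varrho^{1/2}f)$ on $L^2(I)$.

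(a) Let $\chi$ be a window of length $\delta$. Divide $I$ into intervals $I_n$ of length $\delta$, the last possibly shorter. By \eqref{eq:timereg}, $\norm{\sup_{I_n}\varrho}_1\lesssim M_\lambda+E\delta$. The kernel $\chi K$ couples each $I_n$ to $O(1)$ of the intervals. Thus \eqref{eq:plancherel} and Cauchy--Schwarz in $z$ and $z'$ give
\begin{equation}\label{eq:onewindow}
\norm{\varrho^{1/2}(\chi K)*(\varrho^{1/2}f)}_{L^2(I)}\lesssim\norm{b_\chi}_\infty(M_\lambda+E\delta)\norm f_{L^2(I)}.
\end{equation}

Put $\tau_0=\min(\lambda^{-2},\abs I)$. Split $K$ smoothly into the part $\abs t\lesssim\tau_0$ and $O(\log N)$ parts $\abs t\sim\tau$, with $\tau$ dyadic and $\lambda^{-2}\le\tau\le\abs I$.

The first part is a window of length $\tau_0$. It can be covered by $O(1+v\tau_0)$ windows as in Lemma \ref{lem:window}(a), so $b_\chi\lesssim\lambda^2(v^{-1}+\tau_0)$. By \eqref{eq:onewindow} it contributes $O(E/v+E\tau_0)$, and $E\tau_0=\min(M_\lambda,E\abs I)$. The other parts occur only if $M_\lambda\le E\abs I$.

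If $\tau\le1/\lambda$, use $O(\tau/\delta)$ windows of length $\delta=\min(\tau,1/v)$. By Lemma \ref{lem:window}(b), they contribute
\[
\lesssim\frac{M_\lambda+E\delta}{v\delta}\le M_\lambda+\frac{M_\lambda}{v\tau}+\frac Ev\lesssim M_\lambda+\frac Ev.
\]

Now let $\tau>1/\lambda$. By \eqref{eq:pointwise} and Schur's test, this part contributes at most a constant times
\begin{equation}\label{eq:schur}
\sup_{t',x'}\ \tau^{-1/2}\int_{\abs{t-t'}\sim\tau}D(t-t')^2\,m(t)\,dt,\qquad m(t)=\int_\M\Big\langle\frac{x-x'-2\xi_0(t-t')}{\lambda\tau}\Big\rangle^{-10}\varrho\,dz.
\end{equation}
Since $m\lesssim M_\lambda$, \eqref{eq:weyl} shows that this is $\lessapprox\tau^{1/2}\lambda M_\lambda$. This gives the first entry of $Y$. For the second entry there are two cases.

If $\abs{\xi_0}\le v/2$, use $O(v\tau)$ windows of length $1/v$. By Lemma \ref{lem:window}(c) and \eqref{eq:onewindow}, they contribute $O(\lambda\tau(M_\lambda+E/v))$, and $\lambda M_\lambda\le E^{1/2}$.

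If $\abs{\xi_0}>v/2$, then \eqref{eq:slab} gives $\int_{\abs{t-t'}\sim\tau}m\lesssim\lambda\tau/v$, so $\int_{\abs{t-t'}\sim\tau}m^2\lesssim M_\lambda\lambda\tau/v$. By Cauchy--Schwarz and \eqref{eq:weyl}, the quantity \eqref{eq:schur} is $\lessapprox(\lambda\tau E/v)^{1/2}$. This proves (a).

(b) If $\abs I\le1/v$, use (a). Otherwise divide $I$ into equal intervals $I_n$ of length $\delta\sim1/v$. With $k$ as in the proof of Lemma \ref{lem:density}, we have $\varrho\le\varrho^1_n+\varrho^2_n+\varrho^3_n$ on $I_n$, where
\[
\varrho_n^1=\int_{I_n}\abs{\partial_t\varrho}\,dt,\qquad\varrho_n^2=\frac1\delta\int_{I_n}k*\big(\abs u^2\mathbf 1_{\rho\le\kappa}\big)dt,\qquad\varrho_n^3=\frac1\delta\int_{I_n}k*\big(\abs u^2\mathbf 1_{\rho>\kappa}\big)dt.
\]
These satisfy
\[
\norm{\varrho^1_n}_1\lesssim\frac Ev,\qquad\sup_x\int\varrho^2_n\,dy\lesssim\kappa,\qquad\delta\sum_n\norm{\varrho_n^3}_2^2\lesssim\mathcal V(I).
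\]
We apply the $TT^*$ argument separately to each weight $\sum_n\mathbf 1_{I_n}\varrho_n^j$. Split $K$ using windows $\chi_i$ of length $\delta$ at $i\delta$, where $\abs i\lesssim v\abs I$. Lemma \ref{lem:window}(a),(b) gives
\[
b_{\chi_i}(z)\lesssim w_i\langle x-2\xi_0i\delta\rangle^{-2},\qquad w_i=(\abs i+v\lambda^{-2})^{-1}\le\langle i\rangle^{-1},\qquad\sum_iw_i\lesssim\log N.
\]
By \eqref{eq:plancherel} and Schur's test, the $j$-th weight contributes
\[
\lesssim\sum_i\sup_{n,z',\pm}\int b_{\chi_i}(\pm(z-z'))\varrho_n^j(z)\,dz.
\]
This is $\lessapprox E/v$ for $j=1$ and $\lessapprox\kappa$ for $j=2$.

For $j=3$, note that convolution with $\chi_iK$ has norm $O(w_i)$ from $L^1_zL^2_t$ to $L^\infty_zL^2_t$, and norm $O(\delta)$ on $L^2_{t,z}$. Its norm from $L^{4/3}_zL^2_t$ to $L^4_zL^2_t$ is therefore $O((w_i\delta)^{1/2})$. By H\"older's inequality, the quadratic form of the $TT^*$ operator at $f$ is
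\[
\lesssim\delta^{1/2}\sum_{n,n'}\langle n-n'\rangle^{-1/2}c_nc_{n'},\qquad c_n=\norm{\varrho_n^3}_2^{1/2}\norm f_{L^2(I_n)}.
\]
The discrete Hardy--Littlewood--Sobolev inequality bounds this by $\delta^{1/2}\norm c_{\ell^{4/3}}^2\lesssim\mathcal V(I)^{1/2}\norm f_{L^2(I)}^2$.
\end{proof}

\begin{definition}
Let $E/\kappa^2\le\nu\le N$. An interval $I$ is \emph{$\nu$-admissible} if
\[
\abs I\le\kappa E^{-1/2},\qquad\abs I\le\kappa^2(\nu/E^2)^{2/3},\qquad\mathcal V(I)\le\kappa^2.
\]
\end{definition}
By \eqref{eq:parameters} we have $(E^2/N)^{2/3}\le E^{1/2}$. Hence Lemma \ref{lem:density} shows that $[0,T]$ can be divided into
\begin{equation}\label{eq:count}
O\big(J(N/\nu)^{2/3}\big)\quad\text{$\nu$-admissible intervals},\qquad\text{where }J:=\kappa^{-3}E^{1/2}.
\end{equation}

\begin{proposition}\label{prop:bilinear}
Fix $c>0$. Let $f$ be an atom, or let $\norm f_{V(I)}\le1$. The following bounds hold uniformly in $z$.
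\begin{itemize}
\item[(a)] If $\abs I\le2/N$ and $f$ has spectrum in $\{\abs\zeta\ge cN\}$, then $\norm{u^zf}_{L^2(I)}^2\lessapprox\theta$.
\item[(b)] If $I$ is $\nu$-admissible and $f$ has spectrum in $\{\abs\zeta\ge c\nu\}$, then $\norm{u^zf}_{L^2(I)}^2\lessapprox\kappa$.
\end{itemize}
\end{proposition}
\begin{proof}
The hypotheses on $f$ are translation invariant, so take $z=0$. First let $f=S(t)g$ with $\norm g_2=1$, and put $X_\lambda=\norm{u^{(\lambda)}f}^2_{L^2(I)}$. Splitting into cubes and using \eqref{eq:L2Linfty}, we get for every $\lambda\ge\lambda_0$
\begin{equation}\label{eq:highlevel}
X_\lambda\lesssim_\epsilon\lambda^{1+\epsilon}d_\lambda^2.
\end{equation}
For $\lambda\ge N$ the right side is $\lambda^\epsilon\theta(N/\lambda)^{2s-1}$, and $\theta\le\kappa$.

For (a), use \eqref{eq:highlevel} if $\lambda>N^{1-\epsilon_0}$ and Lemma \ref{lem:level}(a) otherwise. As $\epsilon_0$ is arbitrary, $X_\lambda\lessapprox\theta$.

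For (b), \eqref{eq:highlevel} gives $X_\lambda\lessapprox\kappa$ if $\lambda\ge E/\kappa$. Lemma \ref{lem:level}(b) gives the same if $\lambda^2\le E/\kappa$. In the remaining range we have $M_\lambda\le\kappa$, $E/\nu\le\kappa$ and $E^{1/2}\abs I\le\kappa$. Moreover,
\[
\frac{E\abs I^{1/2}}\lambda\cdot\frac{\lambda E\abs I}\nu\le\kappa^3,
\]
so the first factor is at most $\kappa$ or the second is at most $\kappa^2$. In either case Lemma \ref{lem:level}(a) gives $X_\lambda\lessapprox\kappa$.

The bound for each $\lambda$ extends to atoms by summing over the steps. By Lemma \ref{lem:V}(c) it extends to $V(I)$, at the cost of a factor $\log^2(\lambda N)$. Summing the square roots over $\lambda$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}
We first define the second modified energy. Let $\iota_j=(-1)^{j+1}$ and $\Gamma=\{\sum_{j=1}^4\iota_j\zeta_j=0\}$. For a multiplier $m$ on $\Gamma$ put
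\[
\Lambda(m;f^1,f^2,f^3,f^4)=\int_\Gamma m\,\widehat{f^1}(\zeta_1)\overline{\widehat{f^2}(\zeta_2)}\widehat{f^3}(\zeta_3)\overline{\widehat{f^4}(\zeta_4)}.
\]
Write $\Lambda(m;u)$ when all four arguments equal $u$, and normalize so that $\Lambda(1;u)=\norm u_4^4$. Put
\[
\ell=u_{\le N/100},\qquad h=u_{>N/100},\qquad\Omega=\sum_j\iota_j\abs{\zeta_j}^2,\qquad\Omega_N=\sum_j\iota_ja_N(\zeta_j).
\]
For $H\subset\{1,2,3,4\}$ define
\[
\pi_H=\prod_{j\in H}\big(1-\varphi(100\zeta_j/N)\big)\prod_{j\notin H}\varphi(100\zeta_j/N).
\]
These multipliers sum to $1$, and $\pi_H$ places $h$ in the slots $j\in H$ and $\ell$ in the others. Set
\[
m_H=\begin{cases}
1,&\abs H\le1,\\[1ex]
\dfrac{\sum_{j\in H}\iota_ja_N(\zeta_j)}{\sum_{j\in H}\iota_j\abs{\zeta_j}^2},&\abs H=2,\\[3ex]
\prod_{j=1}^4\varphi(\zeta_j/N),&\abs H\ge3,
\end{cases}
\]
where the quotient is extended by continuity. Finally, let
\[
\mathfrak m=\sum_H\pi_Hm_H,\qquad\E_N^2(u)=\langle a_N(D)u,u\rangle_{L^2}+\tfrac12\Lambda(\mathfrak m;u).
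\]
The multiplier $\mathfrak m$ is real. It is invariant under $1\leftrightarrow3$, under $2\leftrightarrow4$ and under $(1,3)\leftrightarrow(2,4)$. It equals $1$ when all $\abs{\zeta_j}\le N$.

On $\Gamma\cap\supp\pi_H$, each $m_H$ agrees with the Fourier transform of a measure of total variation $O(1)$. Only the case $H=\{i,j\}$ needs comment. There $\abs{\zeta_i}$ and $\abs{\zeta_j}$ differ by at most $N/25$, and $m_H$ is a fixed smooth function of $(\zeta_i,\zeta_j)/N$. For $\abs{\zeta_i}\ge3N$ it equals $0$ if $\iota_i\neq\iota_j$, and a constant times $N^2/(\abs{\zeta_i}^2+\abs{\zeta_j}^2)$ if $\iota_i=\iota_j$. So it agrees with a rescaled symbol of order $-2$ on $\R^6$, which has an integrable inverse Fourier transform.

Differentiating and using the symmetries, we obtain
\begin{equation}\label{eq:derivative}
\frac d{dt}\E_N^2(u)=\frac i2\Lambda(\Omega_N-\mathfrak m\Omega;u)+\mathcal R(u),\qquad\mathcal R(u)=2\im\Lambda(\mathfrak m;F(u),u,u,u).
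\end{equation}
The proof now has three steps. We prove space-time bounds for the high frequencies, compare $\E_N^2$ with $\E_N^1$, and integrate \eqref{eq:derivative}.

\subsection{Long-time bounds for the high frequencies}
\begin{lemma}\label{lem:Vbound}
Fix $c>0$. If $I$ is $\nu$-admissible, then $\norm{u_{>c\nu}}_{V(I)}\lesssim d_\nu$. If $I$ is $N$-admissible, the same bound holds for all $\nu\ge N$.
\end{lemma}
\begin{proof}
Put $Z(\mu)=\norm{u_{>\mu}}_{V(I)}$. Since $P_{>\mu}F(u_{\le\mu/8})=0$, we have $P_{>\mu}F(u)=P_{>\mu}\OO(u_{>\mu/8},u,u)$. Pair this with an atom $g$ and apply Cauchy--Schwarz, placing one factor $u$ with $P_{>\mu}g$ and the other with $u_{>\mu/8}$. Lemma \ref{lem:V}(a) and Proposition \ref{prop:bilinear}(b) give, for each fixed $c'>0$,
\begin{equation}\label{eq:recursion}
Z(\mu)\le Cd_\mu+C_{c'}\kappa^{1/2}Z(\mu/8)\qquad\text{for all }\mu\ge c'\nu.
\end{equation}
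By \eqref{eq:fixedtime}, $\norm{u(t)}_{H^{3/5}}\lesssim N$. Lemma \ref{lem:lwp} then gives $\norm{F(u)}_{L^1L^2}\lesssim N^{C_0}$ with $C_0$ absolute, so $Z(\mu)\lesssim N^{C_0}$ for all $\mu$. Iterate \eqref{eq:recursion} $k$ times starting from $\mu=c\nu$, where $k=k(s)$ satisfies $k\gamma/2\ge C_0+1$. This proves the first claim. The second follows from the first and \eqref{eq:recursion} by upward induction on $\mu$.
\end{proof}

The next lemma says that, where a linear wave is large, its product with $u$ is no larger on a long interval than on an interval of length $1/N$.

\begin{lemma}\label{lem:split}
Let $\nu\gtrsim N$, and let $W=\abs{u_\lambda^z}+\abs{u^{z'}}$ for some $\lambda,z,z'$. Suppose that $f$ has spectrum in $\{\nu/2\le\abs\zeta\le2\nu\}$ and $\norm f_{V(I)}\le1$. Then there are $f^\sharp(t,z)\ge0$ and $\beta(t)\ge0$ such that
\[
\abs f\le f^\sharp+\beta,\qquad\norm{Wf^\sharp}_{L^2(I)}^2\lesssim_\epsilon\nu^\epsilon\theta,\qquad\int_I\beta^4\,dt\lesssim_\epsilon\nu^{2+\epsilon}.
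\]
\end{lemma}
\begin{proof}
Decompose $f$ as in Lemma \ref{lem:V}(b). By Bernstein's inequality, the terms with $2^k\ge\nu^2$ sum to a bounded function, which we put into $\beta$. There are $O(\log\nu)$ other terms, and each is a bounded multiple of an atom. Treating the steps one at a time, we may assume that $f=S(t)g$ with $\norm g_2\le1$.

Let $\tilde P=P_{\nu/2}+P_\nu+P_{2\nu}$. For $G=WG'$ supported in $I\times\M$ we claim that
\begin{equation}\label{eq:dual}
\Big\|\int_IS(-t)\tilde PG\,dt\Big\|_2^2\lesssim_\epsilon\nu^\epsilon\Big(\theta\norm{G'}_{L^2(I)}^2+\nu\norm G_{L^{4/3}L^1}^2\Big).
\end{equation}
Divide $I$ into intervals of length $1/N$ and expand the square. Equal or adjacent intervals give the first term, by the dual of Proposition \ref{prop:bilinear}(a). For all other pairs $\abs{t-t'}\ge1/N$. The kernel of $S(t)\tilde P^2$ is the convolution of a bounded measure with $K(t)$, taken with $\zeta_0=0$ at scale $\nu$. So \eqref{eq:KL2} and Young's inequality give the second term.

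For each $t$ let $\beta(t)\ge0$ be the unique solution of
\[
\theta^{-1}\int_\M W^2(\abs f-\beta)_+\,dz=\nu^{-2}\beta^3.
\]
Put $f^\sharp=(\abs f-\beta)_+$, and define the finite quantities
\[
X_1=\theta^{-1}\norm{Wf^\sharp}_{L^2(I)}^2,\qquad X_2=\nu^{-2}\int_I\beta^4\,dt.
\]
Take $G'=\theta^{-1}Wf^\sharp f/\abs f$. Then $\norm{G(t)}_1=\nu^{-2}\beta^3$, and
\[
\int_I\int_\M G\bar f=X_1+X_2,\qquad\theta\norm{G'}_{L^2(I)}^2=X_1,\qquad\nu\norm G_{L^{4/3}L^1}^2=X_2^{3/2}.
\]
By \eqref{eq:dual}, $(X_1+X_2)^2\lesssim_\epsilon\nu^\epsilon(X_1+X_2^{3/2})$. Hence $X_1+X_2\lesssim_\epsilon\nu^{2\epsilon}$.
\end{proof}

\begin{proposition}\label{prop:quartic}
Let $\nu\ge N/200$ and $\lambda\le\max(\nu,N)$ be dyadic, and put $\lambda_*=\min(N,\max(\lambda,E))$. Uniformly in $z$ and $z'$,
\[
\lambda_*^2\int_0^T\int_\M\abs{u_\nu}^2\abs{u_\lambda^z}\abs{u^{z'}}\lessapprox\kappa E\,(N/\nu)^{1/2}.
\]
\end{proposition}
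\begin{proof}
In this proof $\lessapprox$ allows a factor $\nu^\epsilon$. Let $\phi=\nu^su_\nu$ and $W=\abs{u_\lambda^z}+\abs{u^{z'}}$. For $\mathcal D\subset[0,T]\times\M$ put
\[
Q(\mathcal D)=\lambda_*^2\iint_{\mathcal D}\abs\phi^2\abs{u^z_\lambda}\abs{u^{z'}}.
\]
Since $N^2\nu^{-2s}=E(N/\nu)^{2s}$ and $2s-\frac13>\frac12$, it is enough to show that
\begin{equation}\label{eq:goal}
Q([0,T]\times\M)\lessapprox\kappa N^2(\nu/N)^{1/3}.
\end{equation}

Divide $[0,T]$ into $O(J)$ intervals that are $N$-admissible. By Lemma \ref{lem:Vbound}, $\norm\phi_{V(I)}\lesssim1$ on each of them. So Proposition \ref{prop:bilinear}(b) gives $\norm{W\phi}^2_{L^2([0,T])}\lesssim J$. If $\lambda\le\kappa^2NE^{-1/4}$, then $\lambda_*^2J\le\kappa N^2$ and \eqref{eq:goal} follows.

From now on $\lambda>\kappa^2NE^{-1/4}$, which is at least $E/\kappa^2$ by \eqref{eq:parameters}. Let $(q,r)$ be $(\frac{10}3,\frac{10}3)$ or $(4,3)$. Apply \eqref{eq:strichartz}, \eqref{eq:count} and Lemma \ref{lem:Vbound}, using $\lambda_*$-admissible intervals for $u_\lambda$. On $[0,T]$ we get
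\begin{equation}\label{eq:globalS}
\norm\phi_{L^qL^r}\lessapprox J^{1/q},\qquad\lambda_*^2\norm{u_\lambda}_{L^qL^r}\lessapprox\lambda_*E^{1/2}\big(J(N/\lambda_*)^{2/3}\big)^{1/q}\le NE^{1/2}J^{1/q}.
\end{equation}

\emph{Step 1: two pointwise bounds.} Applying Lemma \ref{lem:split} on each of the $O(J)$ intervals gives
\begin{equation}\label{eq:first}
\abs\phi\le\phi_1+\beta_1(t),\qquad\norm{W\phi_1}_{L^2([0,T])}^2\lessapprox J\theta,\qquad\int_0^T\beta_1^4\lessapprox J\nu^2.
\end{equation}
We claim that also
\begin{equation}\label{eq:second}
\abs\phi\le\phi_2+\beta_2(t)+L,\qquad\norm{W\phi_2}_{L^2([0,T])}^2\lessapprox J\theta\big(E^{-1/4}+\theta\big),\qquad\int_0^T\beta_2^4\lessapprox J\nu^2,
\end{equation}
where $L\lessapprox\nu E^{1/8}$ is a constant.

Since $P_\nu F(u_{\le\nu/16})=0$, we have $i\partial_t\phi+\Delta\phi=P_\nu G$ with $G=\nu^s(F(u)-F(u_{\le\nu/16}))$. Moreover,
\[
\abs G\lesssim U\Theta,\qquad\text{where}\quad U=\abs u+\abs{u_{\le\nu/16}},\quad\Theta=\nu^s\abs{u_{>\nu/16}}U.
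\]
On each $N$-admissible interval, $\norm\Theta_{L^2(I)}\lesssim1$ by Lemma \ref{lem:Vbound} and Proposition \ref{prop:bilinear}(b). Also $\norm{G(t)}_1\lesssim\norm{\Theta(t)}_2$ by the mass bound.

Collect the admissible intervals into $O(JE^{-1/4})$ blocks, each made of $O(E^{1/4})$ consecutive intervals. Consider a block with left endpoint $t_0$. Put $t_n=t_0+n/N$ for $n\ge0$, and $t_{-1}=t_0$. For $t\in[t_n,t_{n+1})$ in the block,
\[
\phi(t)=S(t-t_0)\phi(t_0)-i\int_{t_0}^{t_{n-1}}S(t-t')P_\nu G\,dt'-i\int_{t_{n-1}}^tS(t-t')P_\nu G\,dt'.
\]

We apply Lemma \ref{lem:split} to the first term, once on each block. This produces $\beta_2$ and a part of $\phi_2$ which contributes $\lessapprox JE^{-1/4}\theta$ to $\norm{W\phi_2}^2$.

In the second term $t-t'\ge1/N$. By \eqref{eq:KL2} and Cauchy--Schwarz, its modulus is $\lessapprox\nu\norm\Theta_{L^2(\text{block})}\lesssim\nu E^{1/8}$. This is $L$.

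Let $g_n$ be the third term, regarded on the part $I_n$ of $[t_{n-1},t_{n+1}]$ that lies in the block. Lemma \ref{lem:V}(a) and Proposition \ref{prop:bilinear}(a) give $\norm{g_n}_{V(I_n)}\lessapprox\theta^{1/2}\norm\Theta_{L^2(I_n)}$. A second use of Proposition \ref{prop:bilinear}(a) gives $\norm{Wg_n}_{L^2(I_n)}\lessapprox\theta\norm\Theta_{L^2(I_n)}$. We put these terms into $\phi_2$. Summed over $n$ and over the blocks, they contribute $\lessapprox J\theta^2$. This proves \eqref{eq:second}.

\emph{Step 2: three regions.} Let $\beta=4(\beta_1+\beta_2)$ and
\[
\mathcal D_0=\{\abs\phi\le\beta\},\qquad\mathcal D_1=\{\beta<\abs\phi\le4L\},\qquad\mathcal D_2=\{\abs\phi>\max(\beta,4L)\}.
\]

On $\mathcal D_0$ we have $\norm{\phi\mathbf 1_{\mathcal D_0}}_{L^4L^6}\le\norm\beta_{L^4_t}^{1/2}\norm\phi_{L^4L^3}^{1/2}\lessapprox(J\nu)^{1/4}$. By \eqref{eq:globalS},
\begin{align*}
Q(\mathcal D_0)&\le\norm{\phi\mathbf 1_{\mathcal D_0}}_{L^4L^6}\cdot\lambda_*^2\norm{u_\lambda}_{L^4L^3}\cdot\norm{W\phi}_{L^2}\\
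&\lessapprox JE^{1/2}N\nu^{1/4}=\kappa^7N^2(\nu/N)^{1/4}.
\end{align*}
This is the estimate that determines the threshold $s>\frac58$.

On $\mathcal D_1$ we have $\abs\phi\le2\phi_1$ by \eqref{eq:first}, and $\norm{\phi\mathbf 1_{\mathcal D_1}}_{L^5}\lesssim L^{1/3}\norm\phi_{L^{10/3}}^{2/3}\lessapprox L^{1/3}J^{1/5}$. Therefore
\begin{align*}
Q(\mathcal D_1)&\lesssim\norm{\phi\mathbf 1_{\mathcal D_1}}_{L^5}\cdot\lambda_*^2\norm{u_\lambda}_{L^{10/3}}\cdot\norm{W\phi_1}_{L^2}\\
&\lessapprox JL^{1/3}NE^{1/2}\theta^{1/2}\lessapprox\kappa^{-3}E^{37/24}N^{5/6}(\nu/N)^{1/3}.
\end{align*}
This is acceptable by \eqref{eq:parameters}, because $\frac34\cdot\frac{37}{24}+\frac56<2$.

On $\mathcal D_2$ we have $\abs\phi\le2\phi_2$ by \eqref{eq:second}, so
\[
Q(\mathcal D_2)\lesssim N^2\norm{W\phi_2}_{L^2}^2\lessapprox\kappa^{-3}N^2\Big(\frac{E^{5/4}}N+\frac{E^{5/2}}{N^2}\Big)\lesssim\kappa N^2.
\]
The three bounds give \eqref{eq:goal}.
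\end{proof}

Expand each $h$ dyadically, and use Cauchy--Schwarz and Proposition \ref{prop:quartic}. Uniformly under translations of the factors, we obtain
\begin{align}
\lambda_*^2\int_0^T\int_\M\abs{h^{z_1}h^{z_2}u_\lambda^{z_3}u^{z_4}}&\lessapprox\kappa E\qquad(\lambda\le N),\label{eq:twohigh}\\
N^2\int_0^T\int_\M\abs{h^{z_1}h^{z_2}h^{z_3}u^{z_4}}&\lessapprox\kappa E.\label{eq:threehigh}
\end{align}
In \eqref{eq:threehigh}, the lowest of the three high frequencies plays the role of $\lambda$. The factor $(N/\nu)^{1/2}$ makes all the sums converge.

\subsection{Comparison of $\E_N^1$ and $\E_N^2$}
\begin{lemma}\label{lem:compare}
At each time in $[0,T]$ we have $\abs{\E_N^2(u)-\E_N^1(u)}\lesssim\theta E$.
\end{lemma}
\begin{proof}
The difference is $\frac12\sum_{H\neq\emptyset}\Lambda(\pi_Hm_H;u)$. The terms with $\abs H=1$ are $\lesssim\norm h_2\norm\ell_6^3$. The terms with $\abs H\ge2$ are $\lesssim\norm h_2^2\norm{u_{\le N}}_\infty^2$. By \eqref{eq:fixedtime} and Sobolev embedding, both bounds are $O(E^2/N)$.
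\end{proof}

\subsection{The increment of $\E_N^2$}
\begin{lemma}\label{lem:increment}
We have $\abs{\E_N^2(u(T))-\E_N^2(u(0))}\lessapprox\kappa E$.
\end{lemma}
\begin{proof}
We integrate \eqref{eq:derivative}.

\emph{The quartic term.} Its multiplier is $\sum_H\pi_H(\Omega_N-m_H\Omega)$. If $\abs H\le1$, all four frequencies are at most $N$ and the summand vanishes. If $\abs H=2$, then on the support of $\pi_H$
\[
\Omega_N-m_H\Omega=(1-m_H)\sum_{j\notin H}\iota_j\abs{\zeta_j}^2.
\]
This summand therefore gives $\int\OO(h,h,\Delta\ell,\ell)=\sum_{\lambda\le N}\lambda^2\int\OO(h,h,u_\lambda,u)$, and \eqref{eq:twohigh} applies. If $\abs H\ge3$, both $N^{-2}\Omega_N$ and $N^{-2}m_H\Omega$ are Fourier transforms of measures of total variation $O(1)$. This summand gives $N^2\int\OO(h,h,h,u)$, and \eqref{eq:threehigh} applies.

\emph{The sextic term.} Insert $u=\ell+h$ in each of the six slots of $\mathcal R$. In a term with exactly one $h$, that factor has frequency at most $N/10$, so it may be replaced by $h_{\le N/8}$. If $f$ has spectrum in $\{\abs\zeta\le N/4\}$, then $\mathcal R(f)=2\im\int\abs f^6=0$. Apply this to $f=\ell+rh_{\le N/8}$ for all $r\in\R$ and compare coefficients in $r$. It follows that the terms with at most one $h$ sum to zero.

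Consider a term $\int\OO(h,h,\ell,\ell,\ell,\ell)$. Split it according to the largest dyadic frequency $\lambda$ among the last four factors, and put two of the other three in $L^\infty$. By \eqref{eq:fixedtime} this costs $O(\lambda E)$. Since $\lambda E\le\lambda_*^2$, \eqref{eq:twohigh} applies.

If a term has three or four factors $h$, put two factors $\ell$ in $L^\infty$. This costs $O(NE)$, and $NE\le N^2$, so \eqref{eq:threehigh} applies.

It remains to treat five or six factors $h$. On the support of each $\pi_Hm_H$, two specified frequencies are at most $2N$. So the terms have one of the forms
\[
\int\OO\big(f^1,f^2,f^3,f^4,f^5_{\le2N},f^6_{\le2N}\big),\qquad\int\OO\big(P_{\le2N}(f^1\overline{f^2}f^3),f^4,f^5,f^6_{\le2N}\big),
\]
with $f^j\in\{\ell,h\}$. Both $\ell$ and $h_{\le2N}$ are $O((NE)^{1/2})$ in $L^\infty$. We can therefore remove two such factors and be left with four factors $h$, unless the term has the second form with $f^1=\dots=f^5=h$. In that case H\"older's and Bernstein's inequalities bound it by
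\[
\norm{P_{\le2N}F(h)}_{12/5}\norm h_4\norm h_3(NE)^{1/2}\lesssim N\theta^{1/2}(NE)^{1/2}\norm h_4^4=NE\norm h_4^4.
\]
In all cases \eqref{eq:threehigh} completes the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $s\ge1$ follows from energy conservation and Lemma \ref{lem:lwp}, so let $\frac58<s<1$. By time reversal we only consider $t\ge0$.

Suppose first that $u_0\in H^k$ for every $k$, with $\norm{u_0}_{H^s}\le R$. The solution is then global and smooth. For dyadic $N$ define
\[
\mathcal B(t)=\sum_{\nu\ge N\text{ dyadic}}\nu^{2s-2}\E_\nu^1(u(t)).
\]
This function is continuous, since $u$ is continuous in $H^1$. By H\"older's inequality and Sobolev embedding,
\[
\norm{P_{\le\nu/100}u_0}_4^4\lesssim\norm{u_0}_3^2\norm{P_{\le\nu}u_0}_{H^1}^2\lesssim R^2\norm{P_{\le\nu}u_0}_{H^1}^2.
\]
Also $\sum_\nu\nu^{2s-2}\min(\langle\zeta\rangle,\nu)^2\sim\langle\zeta\rangle^{2s}$. Hence there is $A=A(s,R)\ge1+R^2$, independent of $N$, such that $\mathcal B(0)\le A/2$.

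Suppose that $\mathcal B\le A$ on $[0,t]$. Then, after a time translation, $u$ is $\nu$-controlled on each subinterval of length at most $1$, for every dyadic $\nu\ge N$. Apply Lemmas \ref{lem:compare} and \ref{lem:increment} with $\nu$ in place of $N$. For $N$ large they give
\[
\abs{\E_\nu^1(u(t))-\E_\nu^1(u_0)}\le C(1+t)\nu^{2-2s-\gamma/2},
\]
where $C=C(s,R)$. Summing in $\nu$,
\[
\mathcal B(t)\le\tfrac12A+C'(1+t)N^{-\gamma/2}.
\]
Given $t_1>0$, choose $N\sim_{s,R}(1+t_1)^{2/\gamma}$ so large that the last term is at most $A/4$ for $t\le t_1$. By continuity, $\mathcal B\le A$ on $[0,t_1]$. Therefore
\[
\norm{u(t_1)}_{H^s}^2\lesssim R^2+\E_N^1(u(t_1))+\mathcal B(t_1)\lesssim N^{2-2s}\lesssim(1+t_1)^{4(1-s)/\gamma}.
\]
Since $\gamma=(8s-5)/40$, this is the bound in the theorem.

The bound is uniform over smooth data in a ball of $H^s$. Approximating a general $u_0\in H^s$ by such data and iterating Lemma \ref{lem:lwp} gives a global solution with the same bound. The same iteration gives uniqueness and continuous dependence on every bounded time interval.
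\end{proof}

\end{document}
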